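\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ent}{\mathrm{in}}
\newcommand{\ext}{\mathrm{out}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{Near-optimal strategies for patrolling fences with given speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the fence patrolling problem, $k$ agents with maximum speeds $v_1,\dots,v_k$ must visit each point of a fence in every unit of time, and the fence should be as long as possible. A series of papers has determined how efficient a well-chosen set of speeds can be. Much less is known about the optimal length $\OPT$ for \emph{given} speeds. The choice has been between a simple factor-$2$ approximation and an exhaustive search that takes at least exponential time.

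We give the first approximation schemes with subexponential running time. For a line fence and arbitrary speeds, we compute in time $k^{O_\eps(\log k)}$ a schedule of length $(1-\eps)\OPT-O(v_{\max}/\eps^2)$. This is asymptotically optimal whenever no single agent has a constant share of the total speed. The additive term disappears if the ratio of the speeds is bounded, and in that case the scheme also works for a circular fence with two-way movement.

We also determine $\OPT$ explicitly when many agents have nearly the top speed. Provided that $v_{\max}=o(\sum_i v_i)$, it equals $(1-o(1))\sum_i v_i/(1+v_i/v_{\max})$, matching the upper bound of Haeupler, Kuhn, Martinsson, Petrova and Pfister.
\end{abstract}

\section{Introduction}

A patrolling team has to keep every part of its environment under regular observation. The usual measure of success is the \emph{idle time}, the longest time for which some point goes unvisited. When the agents have different speeds, good schedules can be intricate even on a line, since fast and slow agents profit from passing each other and filling each other's gaps. This paper asks how to find a nearly best schedule for the team that one happens to have.

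\subsection{Fence Patrolling}

We study the problem of Czyzowicz, G\k{a}sieniec, Kosowski and Kranakis~\cite{CGKK}. The input consists of the maximum speeds $v_1,\dots,v_k$ of $k$ agents. The fence is a line segment or a circle, and $\OPT$ is the supremum of the lengths that can be patrolled with idle time $1$. We write $V=\sum_i v_i$. During one unit of time the agents see a total length of at most $V$, so $\OPT\le V$. The following strategy shows that $\OPT\ge V/2$.

\textsc{Partition strategy:} Give agent $i$ a private piece of length $v_i/2$, and let it shuttle between the two ends at full speed.

The ratio of the patrolled length to $V$ is called the \emph{efficiency} of a schedule.

\subsection{Prior Work on Fence Patrolling}

\subsubsection{Prior Work on the Line Segment}

Czyzowicz et al.~\cite{CGKK} conjectured that the partition strategy is always optimal. Kawamura and Kobayashi~\cite{KK} confirmed this for three agents and refuted it for six. Efficiencies approaching $25/48$ and $2/3$ were then obtained by Dumitrescu, Ghosh and T\'oth~\cite{DGT} and by Kawamura and Soejima~\cite{KS}. Finally, Haeupler et al.~\cite{HKMPP} showed that the best efficiency over all choices of $k$ speeds is $1-\Theta(1/\sqrt k)$. They also proved that, for all speeds,
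\begin{equation}\label{eq:U}
\OPT\le U:=\sum_{i=1}^k\frac{v_i}{1+v_i/v_{\max}}.
\end{equation}

All of these constructions use specially chosen speeds. They show that the partition strategy can lose a factor arbitrarily close to $2$, but they do not say what to do on a general input. Kawamura and Soejima~\cite{KS} showed that $\OPT$ can be approximated to any precision in finite time. Their method searches through all discretized periodic schedules, and the number of states alone is at least exponential in $k$. We are not aware of an earlier subexponential algorithm with a proven approximation ratio below $2$.

\subsubsection{Prior Work on the Circle}

On a circle, agents of equal speed reach efficiency $1$ by running in the same direction. For unequal speeds, this strategy and the partition strategy can both be beaten~\cite{CGKK}, for instance by the train strategy of~\cite{DGT}. Both~\cite{DGT} and~\cite{HKMPP} note the lack of a general method for finding optimal schedules. The unidirectional circle, where agents may not turn around, is a separate problem~\cite{CGKK,DGT,HKMPP,KS} that we do not treat.

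\section{Our Results}

We show that nearly optimal schedules can be computed in quasi-polynomial time. All our algorithms are deterministic.

\subsection{Results for the Line Segment}

Our main theorem applies to arbitrary speeds.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is an algorithm that, given any $k$ speeds, computes in time $k^{O_\eps(\log k)}$ a schedule for a line segment whose length $L$ satisfies the following.
\begin{enumerate}
\item[(a)] $L\ge(1-\eps)\OPT-O(v_{\max}/\eps^2)$.
\item[(b)] $L\ge(1-\eps)\OPT$, unless some speed exceeds $\delta^3V$, some speed is below $\delta^5V$, and no speed lies in between. Here $\delta=\Theta(\eps)$ depends only on $\eps$.
\item[(c)] $L\ge(2/3-\eps)\OPT$.
\end{enumerate}
\end{theorem}

By (a), the problem is solved up to any prescribed relative error as soon as $v_{\max}/V$ is small. By (c), the approximation ratio drops from $2$ to nearly $3/2$ on every input. The core of the proof is an approximation scheme for bounded speed ratio.

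\begin{theorem}\label{thm:ratio}
Let $s=v_{\max}/v_{\min}$ and $\eps\in(0,1)$. A schedule for a line segment of length at least $(1-\eps)\OPT$ can be computed in time $k^{O((s/\eps^2)^7\log k)}$.
\end{theorem}

The running time remains quasi-polynomial when $s$ and $1/\eps$ are polylogarithmic in $k$. If many agents are almost as fast as the fastest one, then no search is needed, because the bound~\eqref{eq:U} is asymptotically attained.

\begin{theorem}\label{thm:formula}
Let $v_1\ge\dots\ge v_k$ and $1\le m<k$. On the line segment,
\[
\frac{m}{m+1}\cdot\frac{v_m}{v_1}\cdot\Bigl(U-\frac{m+1}{2}\,v_1\Bigr)\le\OPT\le U.
\]
\end{theorem}

Since $U\ge V/2$, this gives $\OPT=(1-o(1))U$ along any sequence of inputs with $v_1/V\to0$ and $v_m/v_1\to1$ for each fixed $m$. For example, draw the speeds independently from a distribution on $(0,w]$ whose support contains $w$. Then $\OPT/k\to\mathbb E[vw/(v+w)]$ almost surely. For the uniform distribution, the optimal efficiency tends to $2-2\ln2\approx0.614$.

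Two questions remain open. One is whether polynomial time is possible. The other is whether the exception in Theorem~\ref{thm:main}(b) can be removed; it concerns a few dominant agents together with much slower ones. Our algorithms are not meant to be practical: the constant hidden in $O_\eps$ is exponential in a power of $1/\eps$.

\subsection{Results for the Circle}

The proof of Theorem~\ref{thm:ratio} makes no use of the ends of the fence. It therefore also gives a general, nearly optimal strategy for the circle.

\begin{theorem}\label{thm:circle}
Let $s=v_{\max}/v_{\min}$ and $\eps\in(0,1)$. A schedule for a bidirectional circle of length at least $(1-\eps)\OPT$ can be computed in time $k^{O((s/\eps^2)^7\log k)}$.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:model} fixes the model and relates it to patrolling with a short range of sight. Section~\ref{sec:scheme} proves Theorems~\ref{thm:ratio} and~\ref{thm:circle}. Section~\ref{sec:sweep} gives the schedule behind Theorem~\ref{thm:formula}. Section~\ref{sec:general} bounds what slow agents can contribute and deduces Theorem~\ref{thm:main}. The bound~\eqref{eq:U} is used only for the upper bound in Theorem~\ref{thm:formula}.

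\section{Fence Patrolling and Related Models}\label{sec:model}

We use the following conventions.
\begin{itemize}
\item The \emph{fence} is $[0,L]$ or $\mathbb R/L\mathbb Z$, with its usual distance $\dist$.
\item A \emph{schedule} assigns to agent $i$ a $v_i$-Lipschitz trajectory $a_i(t)$, $t\ge0$. On the segment we let agents leave the fence. This does not change the problem, as we can project them back onto $[0,L]$.
\item The schedule has \emph{idle time} $T$ if, for every $t\ge T$, each point of the fence is visited during $[t-T,t]$. Unless stated otherwise, $T=1$.
\item For a set $A$ of agents, $\mu(A)$ is their total speed and $\OPT(A)$ is their optimal length.
\item Running times count arithmetic operations and assume $k\ge2$. A periodic schedule is output as piecewise linear trajectories over one period, with a permutation that says which trajectory continues which. In Theorem~\ref{thm:main} the fence may consist of two parts with different periods.
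\end{itemize}
Suppose that speeds $\alpha v_i$ suffice for length $L$ and idle time $T$. Rescaling space and time shows that speeds $v_i$ suffice for length $L/(\alpha T)$ and idle time $1$. Likewise, every length below $\OPT$ can be patrolled.

Agents with a positive range of sight have been studied in their own right~\cite{CKPT}. For us they are a tool. A schedule \emph{$\rho$-patrols} a fence if, for every point $x$ and every $t\ge1$, some agent $i$ comes within distance $\rho v_i$ of $x$ during $[t-1,t]$. We then say that this agent \emph{sees} $x$. Let $\OPT_\rho$ be the supremum of the lengths that can be $\rho$-patrolled. The next lemma, a relative of the zigzag lemma in~\cite{KS}, says that a small range of sight is worth little.

\begin{lemma}\label{lem:sight}
Let $0<\rho<1/36$. A schedule that $\rho$-patrols a segment or circle of length $L$ can be converted into one that patrols length $(1-6\sqrt\rho)L$.
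\end{lemma}

\begin{proof}
Divide time into slots of length $\eta=\sqrt\rho$. In each slot, let agent $i$ follow its old path with two detours: at its leftmost and at its rightmost position, it goes a distance $\rho v_i$ further out and returns. On the circle, left and right refer to a lift to $\mathbb R$. The new path has length at most $\eta v_i+4\rho v_i$, so speed $(1+4\eta)v_i$ suffices. Every point that was seen in a slot is now visited in that slot. Hence the idle time is at most $1+2\eta$. Rescaling gives length $L/((1+2\eta)(1+4\eta))\ge(1-6\eta)L$.
\end{proof}

\section{An Approximation Scheme for Bounded Speed Ratio: Proof of Theorems~\ref{thm:ratio} and~\ref{thm:circle}}\label{sec:scheme}

We dissect spacetime recursively and run a dynamic program over portals, as Arora~\cite{Arora} did for the Euclidean plane. As in the vehicle routing scheme of Das and Mathieu~\cite{DM}, the table records how many tours use the portals. The obstacle is that rerouting an agent through a portal leaves points unvisited, and a single such point makes a schedule invalid.

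We therefore separate the cells by \emph{lanes} that need not be guarded. Each lane is stationary or moves much more slowly than any agent. An agent that is slightly sped up gains enough time while crossing a lane to make the detour through a portal. Because the lanes are slow, we can squeeze them out of the fence at the end, at a small cost in speed. This last step extends the cutting out of stationary bad intervals in~\cite{HKMPP} to moving ones.

\begin{proof}[\bf Proof of Theorems~\ref{thm:ratio} and~\ref{thm:circle}]
We treat both fences together. It suffices to achieve the factor $1-O(\eps)$ for $\eps\le1/10$. Put
\[
d=\lceil1/\eps\rceil,\quad P=2d^2,\quad S=\lceil sP\rceil+1,\quad W=7S^2,\quad h=\lfloor\log_2k\rfloor,\quad q=(h+1)W.
\]
Choose units in which the required idle time is $q$ and the smallest speed is $P$. In these units, let $u_i\in[P,sP]$ be the speed of agent $i$, and let $\Lambda$ be the optimal length. Then $kqP/2\le\Lambda\le kqS$. The \emph{type} of agent $i$ is the integer $\sigma_i=\lceil u_i\rceil+1\le S$. Let $k_\sigma$ be the number of agents of type $\sigma$.

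The algorithm tries every integer $n$ with $qP/3\le n\le2qS$. For now, fix $n$ and consider a fence of length $H=2^hn$.

\textbf{Cells.}
The \emph{intervals of level $h$} are $[jH,(j+1)H-2^hW]$ for $j\in\mathbb Z$. For $\ell\ge1$, deleting the open middle piece of length $2^\ell W$ from an interval of level $\ell$ leaves two intervals of level $\ell-1$. An interval of level $\ell$ has integer endpoints and length $2^\ell(n-q+\ell W)\le2^\ell n$. Distinct intervals of level $\ell$ are at distance at least $2^\ell W$.

Shorten each interval of level $0$ by $2q$ at both ends, and let $K$ be the union of the resulting closed intervals. This set has period $H$, and its complement has density
\[
\beta=5q/n\le15/P.
\]

A \emph{node} is a pair of integers $(x,t)$ with $x$ on the fence. On the circle we use the representatives $0\le x<H$. Two intervals $I\subseteq[0,H]$ and $J$ of level $\ell$ define a \emph{cell of level $\ell$}, consisting of the nodes with
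\[
x\in I,\qquad t-x\in J.
\]
Cells of level $0$ are \emph{leaves}, and every other cell has four children. The cells of level $h$ form a sequence $Q_j$, $j\in\mathbb Z$, where the interval $J$ of $Q_j$ starts at $jH$. The cell $Q_{j+1}$ is $Q_j$ shifted in time by $H$.

A \emph{target} is a node $(x,t)$ with $x\in K$ and $t-x\in K$. A node $(x',t')$ \emph{serves} this target if
\[
\dist(x,x')\le S\quad\text{and}\quad t-q\le t'\le t.
\]
Since $S+q\le2q$, a target and all nodes that serve it lie in the same leaf.

\textbf{Portals and interfaces.}
Write $(x,t)\to_\sigma(x',t')$ if $t'>t$ and $\dist(x,x')\le\sigma(t'-t)$. This relation is transitive. A \emph{route} of type $\sigma$ is a sequence $z_0\to_\sigma\dots\to_\sigma z_r$ of nodes with $r\ge1$.

For a level $\ell$, put $g=2^\ell$ and define
\[
\ent_\ell(x,t)=\bigl(g\lfloor x/g\rfloor,\ g\lfloor t/g\rfloor-2g\bigr),\qquad
\ext_\ell(x,t)=\bigl(g\lfloor x/g\rfloor,\ g\lfloor t/g\rfloor+3g\bigr).
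\]
Both maps change the position by less than $g$. The first decreases the time, and the second increases it, by an amount in $[2g,3g]$. The decrease is strictly less than $3g$.

A node of a cell is a \emph{border node} if $x$ is within $S$ of an end of $I$, or $t-x$ is within $S$ of an end of $J$. The \emph{portals} of a cell of level $\ell$ are the images of its border nodes under $\ent_\ell$ and $\ext_\ell$. The border nodes lie in four strips of width $O(S)$ and length $O(gn)$. These meet $O(Sn)$ squares of the grid of side $g$, so there are $O(Sn)$ portals.

An \emph{interface} of a cell is a pair $(E,X)$ of multisets, called its \emph{entries} and \emph{exits}. Each element is a portal labeled with a type, and all multiplicities are at most $k$. A cell has $(k+1)^{O(S^2n)}$ interfaces.

We say that pairs $(E_1,X_1),\dots,(E_r,X_r)$ of multisets of typed nodes \emph{link up} within $(E,X)$ if there is a type-preserving bijection
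\[
E\uplus X_1\uplus\dots\uplus X_r\ \longrightarrow\ X\uplus E_1\uplus\dots\uplus E_r
\]
that sends each $z$ of type $\sigma$ to some $z'$ with $z\to_\sigma z'$. This can be tested by bipartite matching. We now define \emph{accepted} interfaces from the bottom up.
\begin{itemize}
\item An interface $(E,X)$ of a leaf is accepted if there is a set $Y$ of typed nodes of the leaf that serves all its targets, such that the single pair $(Y,Y)$ links up within $(E,X)$.
\item An interface of any other cell is accepted if its four children have accepted interfaces that link up within it.
\end{itemize}

\textbf{The state graph.}
Put $G=2^h$ and $T_j=jH-3G$. The nodes of $Q_j$ have times in $[jH,(j+2)H-2GW]$. Hence its portals have times strictly between $T_j$ and $T_{j+2}$.

A \emph{state} at time $T_j$ consists of an accepted interface $\Sigma_{j-1}$ of $Q_{j-1}$ and a multiset $F_j$ of at most $k$ typed nodes $(x,T_j)$ with $G\mid x$. The multiset describes the agents that are traveling between cells. For each type $\sigma$, counting only elements of that type, we require
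\begin{equation}\label{eq:count}
|F_j|+\#\{\text{entries of }\Sigma_{j-1}\text{ at times}\le T_j\}-\#\{\text{exits of }\Sigma_{j-1}\text{ at times}\le T_j\}=k_\sigma.
\end{equation}
Given states $(\Sigma_{j-1},F_j)$ and $(\Sigma_j,F_{j+1})$, let $E'$ and $X'$ be the entries and exits of $\Sigma_{j-1}$ and $\Sigma_j$ with times in $(T_j,T_{j+1}]$. We draw an arc from the first state to the second if there is a type-preserving bijection
\[
F_j\uplus X'\ \longrightarrow\ F_{j+1}\uplus E'
\]
that sends each $z$ of type $\sigma$ to some $z'$ with $z=z'$ or $z\to_\sigma z'$. Identifying states that differ by a time shift of a multiple of $H$ gives a finite directed graph. The algorithm tests whether it has a cycle, possibly a loop.

\begin{claim}\label{cl:complete}
If the agents can patrol length $H$, then the state graph has a cycle.
\end{claim}

\begin{proof}
Take a schedule with idle time $q$, and record for agent $i$ the nodes $(\lfloor a_i(t)\rfloor,t)$, $t=0,1,2,\dots$. In one step its recorded position changes by at most $\lceil u_i\rceil=\sigma_i-1$. Every target $(x,t)$ with $t\ge q$ is served by a recorded node: round down the time of a visit to $x$ during $[t-q,t]$.

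We split the record of each agent into \emph{tours}, from the top down. List the recorded nodes that lie in cells of level $h$, and cut the list into maximal consecutive blocks belonging to the same cell. These are the tours of level $h$. Within each tour of level $\ell\ge1$, list the nodes that lie in children of its cell and cut in the same way. These are its \emph{subtours}, and they are the tours of level $\ell-1$.

By induction from the top, two nodes recorded for an agent at consecutive times and in the same cell belong to the same tour. In one step, both $x$ and $t-x$ change by at most $S$; on the circle we measure this along a lift of the trajectory. So in $Q_j$ with $j\ge1$, and in its descendants, every tour starts and ends at a border node.

Consider an agent of type $\sigma$, and note that $\sigma\ge3$. We need two facts.

(i) \emph{Let a tour of level $\ell\ge1$ run from $e$ to $f$. Let its first subtour start at $e'$ and its last subtour end at $f'$. Then}
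\[
\ent_\ell(e)\to_\sigma\ent_{\ell-1}(e')\quad\text{and}\quad\ext_{\ell-1}(f')\to_\sigma\ext_\ell(f).
\]
Indeed, put $g=2^{\ell-1}$. In both cases, rounding increases the time difference by at least $4g-3g=g$. It increases the distance by at most $3g\le\sigma g$. In the same way $\ent_\ell(e)\to_\sigma\ext_\ell(f)$, which we use if there is no subtour.

(ii) \emph{Let a tour of level $\ell$ end at $f$, and let a later tour in a different cell of level $\ell$ start at $e$. Then $\ext_\ell(f)\to_\sigma\ent_\ell(e)$.}

To see this, put $g=2^\ell$ and let $\Delta$ be the time from $f$ to $e$. One of $x$ and $t-x$ passes from one interval of level $\ell$ to another. This also holds for the lift on the circle, because the intervals have period $H$. Hence $\Delta\ge gW/S=7gS$. After rounding, the time difference is at least $\Delta-6g>0$, and the distance is at most
\[
(\sigma-1)\Delta+2g\le\sigma(\Delta-6g),
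\]
where we used $\Delta\ge(6\sigma+2)g$.

Now give each cell of level $\ell$ in $Q_j$, $j\ge1$, the following interface. Each of its tours, from $e$ to $f$ say, contributes the entry $\ent_\ell(e)$ and the exit $\ext_\ell(f)$, labeled with the type of the agent. By (i) and (ii), the rounded time spans of distinct tours of the same agent and level are disjoint. So all multiplicities are at most $k$.

All these interfaces are accepted. For a leaf, let $Y$ be the set of typed nodes on its tours, and assign each element of $Y$ to one tour that contains it. By transitivity, each tour gives a route from its entry through its assigned nodes to its exit. For any other cell, (i) and (ii) provide the required bijection. Let $\Sigma_j$ be the interface obtained for $Q_j$.

By (ii), an agent can travel from the exit of each of its tours of level $h$ to the entry of the next. Both nodes have coordinates divisible by $G$, and $\sigma$ is an integer. So the journey can be made in steps of duration $G$ between nodes with coordinates divisible by $G$. Before its first entry and after its last exit, if there is one, let the agent stand still. An agent without tours stays at $0$.

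Let $F_j$ list the typed positions at time $T_j$ of those agents that have no tour of level $h$ with entry time at most $T_j$ and exit time greater than $T_j$. For $j\ge2$, the pairs $(\Sigma_{j-1},F_j)$ satisfy~\eqref{eq:count}, and the journeys give arcs between consecutive pairs. This is an infinite walk in a finite graph, so there is a cycle.
\end{proof}

\begin{claim}\label{cl:sound}
From a cycle in the state graph one can construct a periodic system of trajectories, defined for all times, whose nodes serve all targets. For each $\sigma$, it has exactly $k_\sigma$ trajectories of type $\sigma$, and they are $\sigma$-Lipschitz.
\end{claim}

\begin{proof}
We first show that every accepted interface $(E,X)$ is realized by a family of typed routes. That is, their first nodes form $E$, their last nodes form $X$, and they serve all targets of the cell. For a leaf, follow the bijection from $E$ through $Y$ to $X$. For any other cell, join the routes of the children by the bijection. Time strictly increases along every route and every link. Hence no closed chain arises, and each piece lies on a chain from $E$ to $X$.

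Now repeat the cycle forever in both directions. Join the routes that realize the $\Sigma_j$ by the bijections of the arcs, and interpolate linearly between consecutive nodes. Every piece has exactly one predecessor and one successor. A link of duration zero starts at an exit, and it is followed by a piece of positive duration. Only finitely many pieces meet any bounded time interval. So the pieces form trajectories that are defined for all times.

Just after time $T_j$, each trajectory is either on a link that starts in $F_j$, or on a route of $\Sigma_{j-1}$ that starts at or before $T_j$ and ends after $T_j$. By~\eqref{eq:count}, exactly $k_\sigma$ trajectories have type $\sigma$.
\end{proof}

\begin{claim}\label{cl:squeeze}
The trajectories of Claim~\ref{cl:sound} can be converted into a schedule with speeds $u_i$ and idle time $q$ for a fence of length $(1-O(\eps))H$.
\end{claim}

\begin{proof}
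Let $B(y)=\int_0^y\mathbf 1[\xi\notin K]\,d\xi$ and $H'=(1-2\beta)H$. The map that squeezes out the lanes is
\[
\varphi(x,t)=x-B(x)-B(t)+B(t-x).
\]
It satisfies $\varphi(0,t)=0$ and $\varphi(x+H,t)=\varphi(x,t)+H'$, and it has period $H$ in $t$. In particular, it maps the circle of length $H$ to the circle of length $H'$. It is piecewise linear, with
\[
\partial_x\varphi=1-\mathbf 1[x\notin K]-\mathbf 1[t-x\notin K],\qquad
\partial_t\varphi=\mathbf 1[t-x\notin K]-\mathbf 1[t\notin K].
\]
Both derivatives lie in $[-1,1]$. Replace each trajectory $a(t)$ by $\varphi(a(t),t)$. This raises its speed bound from $\sigma$ to $\sigma+1$.

Fix $t$ and $y\in[0,H']$. On $[0,H]$, the function $\varphi(\cdot,t)$ goes from $0$ to $H'$. It increases only on the finitely many closed intervals where $x\in K$ and $t-x\in K$. The images of these intervals therefore cover $[0,H']$. Choose $x$ in one of them with $\varphi(x,t)=y$.

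As the intervals of $K$ have integer endpoints, $(\lfloor x\rfloor,\lfloor x\rfloor+\lfloor t-x\rfloor)$ is a target. Its time lies in $[t-2,t]$. Since it is served, some old trajectory is within $S+1$ of $x$ at a time $t'\in[t-q-2,t]$. At time $t'$, the corresponding new trajectory is within $(S+1)+(q+2)\le2q$ of $y$.

Measured in time units of length $q+2$, all speed bounds are at least $Pq$. So in these units the new trajectories $\rho$-patrol length $H'$, with $\rho=2/P=1/d^2$. Apply Lemma~\ref{lem:sight}, and rescale using $\sigma_i+1\le(1+3/P)u_i$. With speeds $u_i$ and idle time $q$, we obtain the length
\[
\frac{(1-6/d)(1-2\beta)}{(1+3/P)(1+2/q)}\,H=(1-O(\eps))H.\qedhere
\]
\end{proof}

The algorithm outputs this schedule for the largest $n$ whose state graph has a cycle. Consider $n^*=\lceil\Lambda/2^h\rceil-1$. Since $2^h\le k<2^{h+1}$, we have $qP/3\le qP/2-1\le n^*\le2qS$, so $n^*$ is among the values tried. Moreover,
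\[
\bigl(1-2/(qP)\bigr)\Lambda\le2^hn^*<\Lambda.
\]
By Claim~\ref{cl:complete}, the state graph for $n^*$ has a cycle. The output therefore has length $(1-O(\eps))\Lambda$.

It remains to bound the running time. We have $n=O(S^3\log k)$, so the numbers of interfaces and of states are $\exp(O(S^5\log^2k))$. By periodicity, we only need the accepted interfaces of $Q_0$ and its $O(k^2)$ descendants. A leaf has at most $n^2$ nodes, so there are at most $2^{Sn^2}=\exp(O(S^7\log^2k))$ sets $Y$ to try. All other steps, including writing down the schedule, take time polynomial in these quantities. As $S=O(s/\eps^2)$, the theorems follow.
\end{proof}

\section{A Schedule Matching the Upper Bound for the Line Segment: Proof of Theorem~\ref{thm:formula}}\label{sec:sweep}

In the schedule of Haeupler et al.~\cite{HKMPP}, agents of equal speed move in formation and reverse direction just as a fast agent passes them. We extend this idea to unequal speeds and several fast agents. The analysis becomes short once the clock at each point is set by the passing of the fast agents.

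\begin{lemma}\label{lem:sweep}
Consider $m\ge1$ agents of speed at least $w$, and $n\ge1$ further agents with speeds $w\ge u_1\ge\dots\ge u_n$. Put $c_i=(1/u_i+1/w)^{-1}$. These agents can patrol a segment of length
\[
L=\frac{\sum_{i=1}^nc_i-c_1}{1+2c_1/(mw)}.
\]
\end{lemma}

\begin{proof}
Assume $L>0$ and put $\tau=2L/(mw)$. The \emph{local time} of $(x,t)$ is $\theta=t-x/w$. Let $z(\theta)\in[0,\tau]$ be the distance from $\theta$ to $2\tau\mathbb Z$. Set $p_1=-c_1\tau$ and $p_i=p_{i-1}+c_i$, so that $p_n=L$.

\textsc{Fast agents:} These shuttle over $[0,L]$ at speed $w$, leaving $0$ at intervals of $\tau$. Every point of the fence is then visited at all local times in $\tau\mathbb Z$.

\textsc{Slow agents:} At local time $\theta$, slow agent $i$ is at position $p_i+c_iz(\theta)$.

Along the path of slow agent $i$ we have $dt/d\theta=1\pm c_i/w>0$. Its speed is thus at most $c_i/(1-c_i/w)=u_i$.

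Fix $x\in[0,L]$ and a window of length $1$ in local time. If the window contains a multiple of $\tau$, then a fast agent visits $x$. Otherwise $z$ maps the window onto an interval $[y,y+1]\subseteq[0,\tau]$. Take the largest $i$ with $p_i+c_iy\le x$. It exists because $p_1+c_1y\le0$. If $i=n$, then $x=p_n+c_ny$, because $p_n=L$. If $i<n$, then
\[
x<p_{i+1}+c_{i+1}y=p_i+c_{i+1}(y+1)\le p_i+c_i(y+1).
\]
In both cases slow agent $i$ visits $x$ during the window. At a fixed point, local and real time differ by a constant, so the idle time is $1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:formula}]
The upper bound is~\eqref{eq:U}. For the lower bound, apply Lemma~\ref{lem:sweep} with the $m$ fastest agents and $w=v_m$. Then $c_1\le v_m/2$, so the denominator is at most $1+1/m$. For every speed $v$,
\[
(1/v+1/v_m)^{-1}\ge(v_m/v_1)\,(1/v+1/v_1)^{-1}.
\]
The $m$ fastest agents contribute at most $mv_1/2$ to $U$. So the numerator is at least $(v_m/v_1)(U-mv_1/2-v_1/2)$.
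\end{proof}

We record the case $m=1$ for later use. If all agents in a set $Z$ have speed at most $u\le\rho w$, where $\rho<1/3$, then $Z$ and one agent of speed $w$ can patrol a segment of length at least
\begin{equation}\label{eq:onefast}
(1-3\rho)\mu(Z)-u.
\end{equation}

\section{Arbitrary Speeds on the Line Segment: Proof of Theorem~\ref{thm:main}}\label{sec:general}

We will use Theorem~\ref{thm:ratio} for the fast agents and~\eqref{eq:onefast} for the slow ones, on separate parts of the fence. To justify this, we must show that no cooperation between the two groups does much better. Some care is needed, since removing a single agent can destroy a constant fraction of the optimum: in the schedule of~\cite{HKMPP}, the fast agent nearly doubles the efficiency of all the others. We prove that this cannot happen when the \emph{slowest} agents are removed.

Both of our bounds contract a moving block of the fence to a point. For $D\ge0$, define
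\[
\psi(x;\gamma,D)=\min\{x,\max\{\gamma,x-D\}\}.
\]
This equals $x$ to the left of the block $[\gamma,\gamma+D]$, equals $\gamma$ on the block, and equals $x-D$ to its right. It is nondecreasing and $1$-Lipschitz in $x$. If $b(t)$ and $\gamma(t)$ are both $v$-Lipschitz, then so is $\psi(b(t);\gamma(t),D)$. Throughout this section, $0<\rho<1$.

\begin{lemma}\label{lem:veryslow}
If all speeds in $Z$ are at most $u$ and all speeds in $A$ are at least $u/\rho$, then
\[
\OPT(A\cup Z)\le\OPT_\rho(A)+\mu(Z).
\]
\end{lemma}

\begin{proof}
Let $A\cup Z$ patrol $[0,L]$ with $L>\mu(Z)$. Number the agents of $Z$ as $1,\dots,r$. Let $g_j(t)$ be the leftmost position of agent $j$ during $[t-1,t]\cap[0,\infty)$. Then $g_j$ is $u$-Lipschitz, and during that window the agent stays in the block $[g_j(t),g_j(t)+v_j]$. We contract these blocks one after another. Put $\varphi_0(x,t)=x$ and
\[
\varphi_j(x,t)=\psi\bigl(\varphi_{j-1}(x,t);\ \varphi_{j-1}(g_j(t),t),\ v_j\bigr).
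\]
By induction on $j$, the map $\varphi=\varphi_r$ has the following properties.
\begin{itemize}
\item It is nondecreasing and $1$-Lipschitz in $x$, and $x-\mu(Z)\le\varphi(x,t)\le x$.
\item At each time, it is constant on each block.
\item If $b$ is $v$-Lipschitz with $v\ge u$, then so is $t\mapsto\varphi(b(t),t)$.
\end{itemize}
Replace each trajectory $b$ of $A$ by $\varphi(b(t),t)$. Fix $t\ge1$. Every $y\in[0,L-\mu(Z)]$ equals $\varphi(x,t)$ for some $x\in[0,L]$. For all but finitely many $y$, this $x$ lies outside all blocks at time $t$. Then an agent of $A$ visited $x$ at some time $t'\in[t-1,t]$. Its new position at that time is $\varphi(x,t')$. This is within $u$ of $y$, by the third property applied to a constant function. So the agent sees $y$. The set of points seen during $[t-1,t]$ is closed, so it also contains the finitely many exceptions.
\end{proof}

The second bound has a worse constant, but it needs no gap between the speeds. Both of its sides use the same $\rho$, so it can be applied repeatedly.

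\begin{lemma}\label{lem:slowest}
If agent $a$ has speed $v$ and all speeds in $A$ are at least $v$, then
\[
\OPT_\rho(A\cup\{a\})\le\OPT_\rho(A)+10v/\rho.
\]
\end{lemma}

\begin{proof}
Put $D=10v/\rho$, and let $A\cup\{a\}$ $\rho$-patrol $[0,L]$ with $L>D$. Let $\gamma(t)=a(t)-2v$. For $b\in A$ of speed $v_b$, the trajectory $\tilde b(t)=\psi(b(t);\gamma(t),D)$ is $v_b$-Lipschitz. Write $r_b=\rho v_b$. Fix $y\in[0,L-D]$ and a time window $J$ of length $1$. We show that some $\tilde b$ comes within $r_b$ of $y$ during $J$.

\emph{Case 1: $y<\gamma$ throughout $J$.} Then $a$ does not see $y$, so some $b\in A$ does. The contraction fixes $y$ and is $1$-Lipschitz, so $\tilde b$ sees $y$.

\emph{Case 2: $y>\gamma$ throughout $J$.} Then $a$ does not see $y+D$, so some $b\in A$ does. The contraction maps $y+D$ to $y$, so $\tilde b$ sees $y$.

\emph{Case 3: $\gamma(t_0)=y$ for some $t_0\in J$.} Then $|\gamma-y|\le v$ throughout $J$. If some $b\in A$ is in $[y,y+D]$ at time $t_0$, then $\tilde b(t_0)=y$ and we are done. Otherwise consider $x=y+D/2\ge y+5v$. Agent $a$ stays at or to the left of $y+3v$ during $J$, so it does not see $x$. Hence some $b\in A$ sees $x$ at a time $t\in J$. This agent is more than $D/2$ away from $x$ at time $t_0$. Therefore $v_b+r_b\ge D/2$, which gives $r_b\ge\rho D/4\ge v$. There are now three possibilities.
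\begin{itemize}
\item If $b(t)\le\gamma(t)$, then $\tilde b(t)=b(t)\in[x-r_b,\gamma(t)]\subseteq[y-r_b,y+v]$.
\item If $b(t)\ge\gamma(t)+D$, then $\tilde b(t)=b(t)-D\in[\gamma(t),x+r_b-D]\subseteq[y-v,y+r_b]$.
\item Otherwise $\tilde b(t)=\gamma(t)\in[y-v,y+v]$.
\end{itemize}
In each of them, $|\tilde b(t)-y|\le r_b$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $\delta\le1/10$ be the reciprocal of an integer, and put $\rho=\delta^2$. We prove the three bounds with $O(\delta)$ in place of $\eps$. The theorem follows by taking $\delta$ to be a small enough constant multiple of $\eps$.

\begin{claim}\label{cl:w}
Let $w$ be the speed of any one of the agents. A schedule of length at least
\[
(1-O(\delta))\OPT-O(w/\delta^2)
\]
can be computed in time $k^{O_\delta((v_{\max}/w)^7\log k)}$.
\end{claim}

\begin{proof}
The ranges $(\rho^{j+1}w,\rho^jw]$ for $1\le j\le\rho^{-3}$ are disjoint. So for one of the values $\theta=\rho^jw$, the set $M$ of agents with speed in $(\rho\theta,\theta]$ satisfies $\mu(M)\le\rho^3V$. Let $Z$ be the set of agents with speed at most $\rho\theta$. Let $a$ be the slowest agent with speed above $\theta$; its speed is at most $w$. Let $A$ consist of the other agents with speed above $\theta$.

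The speed ratio in $A$ is at most $v_{\max}/\theta=O_\delta(v_{\max}/w)$. Apply Theorem~\ref{thm:ratio} to $A$ and~\eqref{eq:onefast} to $Z\cup\{a\}$, and place the two segments side by side. By Lemma~\ref{lem:sight}, the total length is at least
\[
(1-\delta)\OPT(A)+(1-3\rho)\mu(Z)-w\ \ge\ (1-7\delta)\bigl(\OPT_\rho(A)+\mu(Z)\bigr)-w.
\]

To bound $\OPT$ from above, raise all speeds in $M$ to $\theta$. Their sum is then at most $\rho^2V$. Remove $Z$ by Lemma~\ref{lem:veryslow} with $u=\rho\theta$. Then use Lemma~\ref{lem:slowest} to remove the agents of $M$ one at a time, and finally $a$. This gives
\[
\OPT\le\OPT_\rho(A)+\mu(Z)+10\rho V+10w/\rho.
\]
The claim follows because $V\le2\OPT$.
\end{proof}

Taking $w=v_{\max}$ proves (a). If $v_{\max}\le\delta^3V$, the same choice gives length $(1-O(\delta))\OPT$. If some speed $w$ lies in $[\delta^5V,\delta^3V]$, then $v_{\max}/w\le\delta^{-5}$. In that case Claim~\ref{cl:w} for this $w$ gives length $(1-O(\delta))\OPT$ within the required time.

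In the remaining case, the agents split into a nonempty set $A$ with speeds above $\delta^3V$ and a set $Z$ with speeds below $\delta^5V$. The speed ratio in $A$ is at most $\delta^{-3}$. If $Z$ is empty, Theorem~\ref{thm:ratio} applies directly. This completes the proof of (b).

If $Z$ is not empty, Lemmas~\ref{lem:veryslow} and~\ref{lem:sight} give
\[
\OPT\le(1+O(\delta))\OPT(A)+\mu(Z).
\]
We compute two schedules. The first uses Theorem~\ref{thm:ratio} for $A$ and the partition strategy for $Z$. It has length $L_1\ge(1-\delta)\OPT(A)+\mu(Z)/2$. The second applies~\eqref{eq:onefast} to $Z$ and one agent of $A$. It has length $L_2\ge(1-3\rho)\mu(Z)-\delta^5V$. Then
\[
\max\{L_1,L_2\}\ge\tfrac23L_1+\tfrac13L_2\ge\bigl(\tfrac23-O(\delta)\bigr)\OPT,
\]
which proves (c). The algorithm returns the longest of the schedules it has computed.
\end{proof}

\end{document}
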